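\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Integral point sets over the integers modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the largest size of a subset of $\Z_n^2$ in which every distance is a square, proving a conjecture of Kohnert and Kurz. For subsets of $\Z_n^d$ we find the exponential rate of growth in $d$ for every $n$, and the order of magnitude for every cube-free $n$. We also obtain exact values in three dimensions.
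\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Integral distances}

A subset of Euclidean space is called integral if all of its distances are integers. Anning and Erd\H os (\cite{AE45}) proved that an infinite integral set in the plane lies on a line. Finite integral sets are much less well understood; see \cite{GIP24} for recent progress and for the history.

The notion makes sense over any commutative ring $R$. For $x\in R^d$ write
\[
\|x\|=x_1^2+\dots+x_d^2,
\]
and call $\|x-y\|$ the distance between $x$ and $y$. A set $E\subset R^d$ is \emph{integral} if $\|x-y\|$ is a square in $R$, possibly zero, for all $x,y\in E$. When $R$ is finite, the basic question is how large such a set can be.

Over a finite field $\F_q$ of odd order, Kurz (\cite{Kurz09}) showed that the answer in the plane is $q$. Higher dimensions were studied by Kurz and Meyer (\cite{KM09}) and by Iosevich, Shparlinski and Xiong (\cite{ISX10}). The answer is of order $q^{d/2}$ in even dimensions. In odd dimensions it is of order $q^{(d+1)/2}$ or $q^{(d-1)/2}$, depending on $d$ and $q$ modulo $4$.

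\subsection{Integral point sets modulo $n$}

Let $\Z_n=\Z/n\Z$, and let $I(n,d)$ be the largest size of an integral subset of $\Z_n^d$. Kohnert and Kurz (\cite{KK09}) posed the problem of determining $I(n,d)$. They showed that it is multiplicative in $n$, and they computed it for small parameters.

Nilpotent elements produce examples that have no counterpart over a field. If $q=p^\ell$ with $p$ prime, then the thickened line
\begin{equation}\label{eq:line}
\{x\in\Z_q^d:\ x_2\equiv\dots\equiv x_d\equiv 0 \pmod{p^{\lceil \ell/2\rceil}}\}
\end{equation}
is integral and has $p^{\ell+(d-1)\lfloor \ell/2\rfloor}$ points. Also, every subset of $\Z_2^d$ is integral. Kohnert and Kurz conjectured that in the plane these two examples, combined by the Chinese Remainder Theorem, are best possible for every $n$. They checked this by computer for $n\le 307$. The result for prime fields gives the conjecture for $n=p$ and, by reduction modulo $p$, for $n=p^2$ with $p$ odd. To our knowledge, the general case has remained open.

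In higher dimensions, reduction modulo $p$ gives $I(p^\ell,d)\le p^{(\ell-1)d}I(p,d)$. For fixed odd $p$ and large $d$ this is about $p^{(\ell-1/2)d}$, while the set \eqref{eq:line} has about $p^{\lfloor \ell/2\rfloor d}$ points. So these bounds are exponentially far apart once $\ell\ge2$.

\subsection{The results of this article}

We write $X\lesssim_n Y$ if $X\le CY$ for a constant $C$ depending only on $n$, and $X\approx_n Y$ if this holds in both directions. The letter $p$ always denotes a prime. Our first result is the conjecture of Kohnert and Kurz.

\begin{theorem}\label{Thm:plane}
Let $n=\prod_i p_i^{\ell_i}$, with distinct primes $p_i$. Then
\[
I(n,2)=\varepsilon(n)\,n\prod_i p_i^{\lfloor \ell_i/2\rfloor},
\]
where $\varepsilon(n)=2$ if $n\equiv2\pmod4$ and $\varepsilon(n)=1$ otherwise.
\end{theorem}

Next we fix the modulus and let the dimension grow. If $2^a$ is the largest power of $2$ dividing $n$, put
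\[
\rho(n)=\begin{cases}
\sqrt n & \text{if } a=0,\\
\sqrt{2n} & \text{if } a=1, \text{ or } a\ge2 \text{ is even},\\
2\sqrt n & \text{if } a\ge3 \text{ is odd}.
\end{cases}
\]

\begin{theorem}\label{Thm:growth}
For every $n$ and $d$,
\[
\rho(n)^d\lesssim_n I(n,d)\lesssim_n d^{\,n-1}\rho(n)^d .
\]
In particular, $I(n,d)^{1/d}\to\rho(n)$ as $d\to\infty$.
\end{theorem}

Some polynomial factor is needed in the upper bound. Call an integral set \emph{strict} if the distance between distinct points is never zero, and let $J(n,d)$ be the largest size of a strict subset of $\Z_n^d$.

\begin{theorem}\label{Thm:psquared}
If $p$ is odd, then for every $d$,
\[
I(p^2,d)=p^d\,J(p,d)\approx_p d^{\frac{p-1}{2}}\,p^d .
\]
\end{theorem}

\begin{corollary}\label{Cor:cubefree}
Let $n$ be cube-free, and let $\sigma$ be the sum of $\frac{p-1}{2}$ over the odd primes $p$ with $p^2\mid n$. Then $I(n,d)\approx_n d^{\,\sigma}\rho(n)^d$.
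\end{corollary}

\begin{corollary}\label{Cor:nine}
For every $d\ge1$,
\[
I(9,d)=\begin{cases}
(d+2)\,3^d & \text{if } d\equiv1\pmod 6,\\
(d+1)\,3^d & \text{if } d\equiv0,2,5\pmod 6,\\
d\,3^d & \text{if } d\equiv3,4\pmod 6.
\end{cases}
\]
\end{corollary}

In three dimensions we can handle arbitrarily high prime powers.

\begin{theorem}\label{Thm:space}
We have $I(2^\ell,3)=2^{2\ell}$ for all $\ell\ge2$. If $p\equiv3\pmod4$, then $I(p^\ell,3)=p^{2\ell}$ for even $\ell$, and
\[
p^{2\ell-1}\le I(p^\ell,3)\le\frac{2p^2}{p^2+1}\,p^{2\ell-1}\quad\text{for odd }\ell .
\]
\end{theorem}

The case $\ell=1$ of the last estimate is contained in \cite{ISX10}. The congruence condition on $p$ cannot be dropped.

\begin{theorem}\label{Thm:examples}
If $p\equiv1\pmod4$ and $\ell$ is even, then $I(p^\ell,3)\ge(1+1/p)^{\ell/2}\,p^{2\ell}$.
\end{theorem}

By multiplicativity, the last two theorems give the following.

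\begin{corollary}
If $n$ is a perfect square, then $I(n,3)\ge n^2$, with equality if and only if $n$ has no prime factor congruent to $1$ modulo $4$.
\end{corollary}

\begin{remark}
We do not obtain a formula for $I(n,d)$ in all cases. By Theorem \ref{Thm:psquared}, such a formula would have to contain the numbers $J(p,d)$. We also leave open the correct power of $d$ in Theorem \ref{Thm:growth} for general $n$, and the constant for odd $\ell$ in Theorem \ref{Thm:space}.
\end{remark}

\subsubsection{Fourier analysis in $\Z_q^d$}

Let $q=p^\ell$ and $e_q(t)=\exp(2\pi it/q)$. For $f:\Z_q^d\to\mathbb C$ we set
\[
\widehat f(\xi)=\sum_{x\in\Z_q^d}f(x)e_q(-\xi\cdot x).
\]
The inversion formula and Plancherel's identity then read
\[
f(x)=q^{-d}\sum_{\xi}\widehat f(\xi)e_q(\xi\cdot x),\qquad
\sum_\xi|\widehat f(\xi)|^2=q^d\sum_x|f(x)|^2 .
\]
We identify a set with its indicator function, and write $\one[\,\cdot\,]$ for the indicator of a condition. A vector is \emph{primitive} if it is nonzero modulo $p$. The group of units of $\Z_q$ is $\Z_q^\times$. Since the additive group $p\Z_q$ is the complement of $\Z_q^\times$, orthogonality gives Ramanujan's evaluation
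\begin{equation}\label{eq:ramanujan}
\frac1{|\Z_q^\times|}\sum_{s\in\Z_q^\times}e_q(st)=
\begin{cases}
1 & \text{if } t=0,\\
-\frac1{p-1} & \text{if } t\in p^{\ell-1}\Z_q\setminus\{0\},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Covert, Iosevich and Pakianathan (\cite{CIP12}) sorted frequencies by $p$-adic valuation and summed over units in this way to count distances and dot products in $\Z_q^d$. We use the same device in Sections \ref{Sec:high} and \ref{Sec:space}.

\section{Proof of the Planar Result (Theorem \ref{Thm:plane})}

The planar case is elementary. The point is to pass from $p^\ell$ directly to $p^{\ell+2}$, using the fact that for any integer $t$ and any $\ell\ge0$,
\begin{equation}\label{eq:scale}
p^2t \text{ is a square modulo } p^{\ell+2}\iff t \text{ is a square modulo } p^{\ell}.
\end{equation}
Indeed, a square root of $p^2t$ modulo $p^{\ell+2}$ is divisible by $p$. We set $I(1,d)=1$. Note that the reduction of an integral set modulo a divisor of the modulus is again integral.

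Part (i) of the next lemma is from \cite{KK09}, and part (ii) is the standard clique--coclique bound.

\begin{lemma}\label{Lem:basic}
Let $d\ge1$ and $\ell\ge0$.
\begin{enumerate}
\item[(i)] If $\gcd(m,n)=1$, then $I(mn,d)=I(m,d)I(n,d)$.
\item[(ii)] If no two distinct points of $C\subset\Z_n^d$ are at a square distance, then $I(n,d)\le n^d/|C|$.
\item[(iii)] An integral subset of $\Z_{p^{\ell+2}}^d$ that meets $N$ residue classes modulo $p$ has at most $Np^dI(p^\ell,d)$ points.
\item[(iv)] If $p$ is odd, then $I(p^{\ell+2},d)\ge J(p,d)\,p^dI(p^\ell,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A residue is a square modulo $mn$ exactly when it is a square modulo $m$ and modulo $n$. So a product of integral sets is integral, and every integral set lies in the product of its two reductions.

(ii) Let $E$ be integral. If $x+c=x'+c'$ with $x,x'\in E$ and $c,c'\in C$, then $\|c-c'\|=\|x-x'\|$ is a square, so $c=c'$. Hence $|E||C|\le n^d$.

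(iii) The points in one class form a set $x+pU$ with $U\subset\Z_{p^{\ell+1}}^d$. By \eqref{eq:scale}, such a set is integral if and only if the reduction of $U$ modulo $p^\ell$ is integral. The fibers of this reduction have $p^d$ points, so $|U|\le p^dI(p^\ell,d)$, and equality can be attained.

(iv) Take a largest strict set in $\Z_p^d$, and in each of the corresponding classes place an integral set of size $p^dI(p^\ell,d)$. The distance between points of different classes is a nonzero square modulo $p$. By Hensel's Lemma it is a square modulo $p^{\ell+2}$.
\end{proof}

We now prove Theorem \ref{Thm:plane}. Clearly $I(2,2)=4$. By part (i) and the example \eqref{eq:line}, it suffices to show that
\begin{equation}\label{eq:planegoal}
I(p^\ell,2)\le p^{\ell+\lfloor\ell/2\rfloor}\qquad\text{whenever } p^\ell\ne2 .
\end{equation}
The right side is multiplied by $p^3$ when $\ell$ increases by $2$.

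Suppose that $p$ is odd. Every element of $\Z_p$ is a sum of two squares, so there is $v\in\Z_p^2$ for which $\|v\|$ is a nonsquare. Part (ii), applied to the line spanned by $v$, gives $I(p,2)\le p$. An integral subset of $\Z_{p^{\ell+2}}^2$ therefore meets at most $p$ classes modulo $p$, and part (iii) gives
\[
I(p^{\ell+2},2)\le p^3I(p^\ell,2).
\]
Induction from $\ell=0$ and $\ell=1$ proves \eqref{eq:planegoal}.

Suppose that $p=2$. A vector with two odd coordinates has norm $2$ modulo $4$, which is not a square. So an integral subset of $\Z_{2^{\ell+2}}^2$ meets at most two classes modulo $2$, and again $I(2^{\ell+2},2)\le 2^3I(2^\ell,2)$. This settles even $\ell$. For odd $\ell$ we start from $\ell=3$. The distances between distinct points of
\[
C=\{(0,0),\,(1,1),\,(3,2),\,(2,3)\}\subset\Z_8^2
\]
are $2$ and $5$, while the squares in $\Z_8$ are $0,1,4$. Part (ii) gives $I(8,2)\le16$, and \eqref{eq:planegoal} follows by induction. \qed

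\section{Proof of the High-Dimensional Results (Theorems \ref{Thm:growth} and \ref{Thm:psquared})}\label{Sec:high}

The plan is to show that few pairs in an integral set are at distance zero, to extract a large strict subset, and to bound strict sets by linear algebra. For $q=p^\ell$, put $\gamma(q)=\sqrt q$ if $p$ is odd and $\gamma(q)=\sqrt{2q}$ if $p=2$. The next two lemmas are proved in Section \ref{Sec:prelim}.

\begin{lemma}\label{Lem:gauss}
For every $E\subset\Z_q^d$ and every $s\in\Z_q^\times$,
\[
\Bigl|\sum_{x,y\in E}e_q(s\|x-y\|)\Bigr|\le\gamma(q)^d|E| .
\]
\end{lemma}

\begin{lemma}\label{Lem:strict}
For every prime power $q$ we have $J(q,d)\le\binom{d+q}{q-1}$. For every odd prime $p$ we have $J(p,d)\approx_p d^{(p-1)/2}$.
\end{lemma}

The main step is the following comparison.

\begin{proposition}\label{Prop:turan}
Let $q=p^\ell$. If $\ell$ is even, then $I(q,d)\le\gamma(q)^dJ(q,d)$. If $p$ and $\ell$ are both odd, then $I(q,d)\le2\gamma(q)^dJ(q,d)$.
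\end{proposition}

\begin{proof}
Let $E\subset\Z_q^d$ be a nonempty integral set, and let $Z$ be the number of pairs $(x,y)\in E\times E$ with $\|x-y\|=0$, including those with $x=y$.

If $\ell$ is even, the nonzero elements of $p^{\ell-1}\Z_q$ have odd valuation, so they are not squares. The second case of \eqref{eq:ramanujan} therefore never occurs for $t=\|x-y\|$. By Lemma \ref{Lem:gauss},
\[
Z=\frac1{|\Z_q^\times|}\sum_{s\in\Z_q^\times}\sum_{x,y\in E}e_q(s\|x-y\|)\le\gamma(q)^d|E| .
\]

If $p$ and $\ell$ are odd, let $\tau=\nu p^{\ell-1}$, where $\nu$ is a nonsquare modulo $p$. By \eqref{eq:scale}, $\tau$ is not a square in $\Z_q$, so it is not a distance in $E$. Hence
\begin{align*}
Z&=\sum_{x,y\in E}\bigl(\one[\|x-y\|=0]-\one[\|x-y\|=\tau]\bigr)\\
&=q^{-1}\sum_{s\in\Z_q}\bigl(1-e_q(-s\tau)\bigr)\sum_{x,y\in E}e_q(s\|x-y\|).
\end{align*}
The terms with $p\mid s$ vanish, because then $s\tau=0$. Lemma \ref{Lem:gauss} applies to the rest and gives $Z\le2\gamma(q)^d|E|$.

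Now join two distinct points of $E$ when their distance is zero. This graph has average degree $Z/|E|-1$. By Tur\'an's theorem, it has an independent set with at least $|E|^2/Z$ vertices. An independent set is strict, so $|E|^2/Z\le J(q,d)$, and both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:growth}}

Both $I(n,d)$ and $\rho(n)$ are multiplicative in $n$. If $n=\prod q_i$ is the factorization into prime powers, then $\sum(q_i-1)\le n-1$. So we may assume that $n=q=p^\ell$. For $q=2$ we have $I(2,d)=2^d=\rho(2)^d$.

Suppose that $p$ is odd or $\ell$ is even. Then $\rho(q)=\gamma(q)$, and the upper bound follows from Proposition \ref{Prop:turan} and Lemma \ref{Lem:strict}. For the lower bound we construct a set in which all distances are zero, using two classical lattices.

If $p$ is odd, write $q$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer $4\times4$ matrix $M$ with $M^TM=MM^T=q\,\mathrm{Id}$. The lattice $M\Z^4$ contains $q\Z^4$, has index $q^2$ in $\Z^4$, and has all of its norms divisible by $q$. Its image in $\Z_q^4$ is a subgroup with $q^2=\rho(q)^4$ elements, all of norm zero.

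If $p=2$ and $\ell$ is even, let $\Lambda\subset\Z^8$ be the preimage of the extended Hamming code in $\Z_2^8$. This linear code has $16$ words, of weights $0$, $4$ and $8$. So $\Lambda$ has index $16$, and all of its norms are divisible by $4$. The lattice $2^{\ell/2-1}\Lambda$ contains $q\Z^8$, has index $2^{4\ell-4}$, and has all of its norms divisible by $q$. Its image in $\Z_q^8$ has $(2q)^4=\rho(q)^8$ elements.

In either case, we take a product of as many copies as fit into $d$ coordinates and set the remaining coordinates to zero. This gives $\gtrsim_q\rho(q)^d$ points with all distances zero.

It remains to treat $q=2^\ell$ with $\ell\ge3$ odd. Here $\rho(q)=2\rho(q/2)$. Reduction modulo $q/2$ gives $I(q,d)\le2^dI(q/2,d)$, which proves the upper bound. For the lower bound, take the full preimage in $\Z_q^d$ of the set just constructed modulo $q/2$. Its distances lie in $\{0,2^{\ell-1}\}$, and both values are squares. \qed

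\subsection{Proof of Theorem \ref{Thm:psquared} and its corollaries}

A nonzero square modulo $p^2$ is a unit. So a strict set in $\Z_{p^2}^d$ reduces injectively to a strict set in $\Z_p^d$, and $J(p^2,d)\le J(p,d)$. Since $\gamma(p^2)=p$, Proposition \ref{Prop:turan} gives $I(p^2,d)\le p^dJ(p,d)$. The reverse inequality is Lemma \ref{Lem:basic}(iv) with $\ell=0$. The order of magnitude comes from Lemma \ref{Lem:strict}. \qed

\begin{proof}[Proof of Corollary \ref{Cor:cubefree}]
By multiplicativity and Theorems \ref{Thm:growth} and \ref{Thm:psquared}, it suffices to show that $I(q,d)\lesssim_q\rho(q)^d$ when $q$ is $2$, $4$ or an odd prime. The case $q=2$ is trivial.

In a strict subset of $\Z_4^d$ all nonzero distances equal $1$. Since $\|x-y\|\equiv\|x\|+\|y\|\pmod2$, there are at most two points. Proposition \ref{Prop:turan} then gives $I(4,d)\le2\rho(4)^d$.

If $p$ is odd and $E\subset\Z_p^d$ is integral, we count the pairs at a nonsquare distance $\nu$, as in \cite{ISX10}:
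\[
0=\sum_{s\in\Z_p}e_p(-s\nu)\sum_{x,y\in E}e_p(s\|x-y\|)\ge|E|^2-(p-1)p^{d/2}|E| .
\]
Thus $|E|\le(p-1)\rho(p)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:nine}]
We must compute $J(3,d)$. A set $\{0,x_1,\dots,x_k\}\subset\F_3^d$ of $k+1$ points is strict exactly when $x_i\cdot x_i=1$ and $x_i\cdot x_j=-1$ for $i\ne j$. Let $G_k$ be this Gram matrix. Then $\det G_k=(-1)^k(k+1)$ in $\F_3$.

Let $V_k$ be the quadratic space with Gram matrix $G_k$, taken modulo its radical. If $k\not\equiv2\pmod3$, then $V_k$ has dimension $k$ and determinant $(-1)^k(k+1)$. If $k\equiv2\pmod3$, then $G_k$ is singular and $G_{k-1}$ is not, so $V_k\cong V_{k-1}$ has dimension $k-1$ and determinant $(-1)^k$.

Vectors with Gram matrix $G_k$ exist in $\F_3^d$ if and only if $V_k$ embeds isometrically in $\F_3^d$. Nondegenerate quadratic spaces over $\F_3$ are classified by dimension and determinant. So $V_k$ embeds if and only if $\dim V_k<d$, or $\dim V_k=d$ and $\det V_k=1$.

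It follows that $k\le d+1$, and that $k=d+1$ is possible exactly when $d\equiv1\pmod6$. The value $k=d$ is possible exactly when $d\equiv2\pmod3$ or $(-1)^d(d+1)\equiv1\pmod3$, that is, when $d\equiv0,1,2,5\pmod6$. The value $k=d-1$ is always possible.
\end{proof}

\section{Proof of the Three-Dimensional Results (Theorem \ref{Thm:space})}\label{Sec:space}

\subsection{Powers of two}

Consider the points $(x,y,z)\in\Z_{2^\ell}^3$ for which the Gaussian integer $y+iz$ is divisible by $(1+i)^\ell$. They form a subgroup of order $2^{2\ell}$ on which $y^2+z^2=0$. Hence $I(2^\ell,3)\ge2^{2\ell}$.

A vector with two or three odd coordinates has norm $2$ or $3$ modulo $4$. So the classes modulo $2$ met by an integral subset of $\Z_{2^{\ell+2}}^3$ differ pairwise in exactly one coordinate, and there are at most two of them. Lemma \ref{Lem:basic}(iii) gives $I(2^{\ell+2},3)\le16\,I(2^\ell,3)$, which settles even $\ell$. For odd $\ell$, consider
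\[
C=\{(a+2b,\ b+2c,\ c+2a):\ a,b,c\in\{0,1\}\}\subset\Z_8^3 .
\]
If two points of $C$ differ in exactly one of $a,b,c$, their distance is $5$. If they differ in two or three of these, their distance is $2$ or $3$ modulo $4$. Lemma \ref{Lem:basic}(ii) gives $I(8,3)\le64$, and induction completes the proof for $p=2$.

\subsection{Primes congruent to $3$ modulo $4$}

The lower bounds are given by \eqref{eq:line}. For the upper bounds, iterating Lemma \ref{Lem:basic}(iii) with the estimate of \cite{ISX10} would lose a factor of nearly $2$ at every step. We avoid this loss by a positivity argument in the style of Delsarte (\cite{Del73}), which links consecutive powers of $p$.

Let $\bigl(\frac{\cdot}{p}\bigr)$ be the Legendre symbol. For $u\in\Z_{p^2}^3$, let $R(u)$ be $1$ if $\|u\|=0$, let it be $-\frac1{p-1}$ if $\|u\|$ is a nonzero multiple of $p$, and let it be $0$ otherwise. The following identities are proved in Section \ref{Sec:prelim}.

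\begin{lemma}\label{Lem:cone}
Let $p\equiv3\pmod4$. For $u\in\Z_p^3$,
\begin{equation}\label{eq:cone}
\sum_{\xi\in\Z_p^3,\ \|\xi\|=0}e_p(\xi\cdot u)=p^2\,\one[u=0]-p\Bigl(\frac{\|u\|}{p}\Bigr).
\end{equation}
For $u\in\Z_{p^2}^3$,
\begin{equation}\label{eq:selfdual}
R(u)-\one[p\mid u]=p^{-3}\sum_{\xi\in\Z_{p^2}^3\text{ primitive}}R(\xi)\,e_{p^2}(\xi\cdot u).
\end{equation}
\end{lemma}

Let $E\subset\Z_{p^\ell}^3$ be a nonempty integral set, with $\ell\ge1$. Let $z=x-y$, where $x$ and $y$ are independent uniform points of $E$. For $0\le j\le\ell$ and $\eta\in\Z_{p^j}^3$, put
\[
P_j=\mathbb P(p^j\mid z),\qquad \mu_j(\eta)=\Ex\,e_{p^j}(\eta\cdot z)=\bigl|\Ex\,e_{p^j}(\eta\cdot x)\bigr|^2\ge0 .
\]
Counting the points in a class modulo $p^j$, we have
\begin{equation}\label{eq:Pj}
P_j\le p^{3(\ell-j)}/|E| .
\end{equation}
For $j\ge1$, let $A_j$ be the sum of $\mu_j(\eta)$ over all primitive $\eta$. Let $C_j$ be the same sum restricted to those $\eta$ for which $p$ divides $\|\eta\|$. Orthogonality gives $\sum_\eta\mu_j(\eta)=p^{3j}P_j$, and $\mu_j(p\eta)=\mu_{j-1}(\eta)$. Therefore
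\begin{equation}\label{eq:Aj}
0\le C_j\le A_j=p^{3j}P_j-p^{3(j-1)}P_{j-1}.
\end{equation}

When $p^j\mid z$ we write $z=p^ju$, so that $u$ is defined modulo $p^{\ell-j}$. If $i+j\le\ell$ and $\xi\in\Z_{p^i}^3$, orthogonality also gives
\begin{equation}\label{eq:lift}
\Ex\bigl(\one[p^j\mid z]\,e_{p^i}(\xi\cdot u)\bigr)=p^{-3j}\sum_{\substack{\eta\in\Z_{p^{i+j}}^3\\ \eta\equiv\xi\ (\mathrm{mod}\ p^i)}}\mu_{i+j}(\eta).
\end{equation}
For $0\le j\le\ell-1$, let $N_j$ be the probability that $z=p^ju$ with $u$ primitive and $\|u\|$ divisible by $p$. Finally, define
\[
T_j=P_j+\frac{p^{-3j}}{p+1}\,C_{j+1}.
\]
We will show that $T_j$ decreases by a factor of at most $p$ at each step.

\medskip\noindent\emph{Step 1. If $2j+1\le\ell$, then}
\begin{equation}\label{eq:step1}
T_j=pP_{j+1}+\frac p{p+1}N_j .
\end{equation}
By \eqref{eq:lift} with $i=1$, we have $T_j=\Ex\bigl(\one[p^j\mid z]\,t(u)\bigr)$, where
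\[
t(u)=1+\frac1{p+1}\sum_{\xi\in\Z_p^3\setminus\{0\},\ \|\xi\|=0}e_p(\xi\cdot u).
\]
By \eqref{eq:cone}, $t(u)=p$ if $p\mid u$. It equals $\frac p{p+1}$ if $u$ is primitive and $p$ divides $\|u\|$, and it equals $0$ if $\|u\|$ is a nonzero square modulo $p$. Since $E$ is integral, \eqref{eq:scale} shows that $\|u\|$ is a square modulo $p^{\ell-2j}$. So these are the only cases that occur, and \eqref{eq:step1} follows.

\medskip\noindent\emph{Step 2. If $2j+2\le\ell$, then $T_j\le pT_{j+1}$.}

Now $\|u\|$ is a square modulo $p^2$, so it is divisible by $p^2$ whenever it is divisible by $p$. The left side of \eqref{eq:selfdual} is therefore the indicator of the event that $u$ is primitive and $p$ divides $\|u\|$. We apply \eqref{eq:lift} with $i=2$. Since $R(\xi)\le1$, and $R(\xi)=0$ unless $p$ divides $\|\xi\|$, we obtain
\[
N_j=p^{-3-3j}\sum_{\eta\in\Z_{p^{j+2}}^3\text{ primitive}}R(\eta\bmod p^2)\,\mu_{j+2}(\eta)\le p^{-3(j+1)}C_{j+2}.
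\]
Substituting this into \eqref{eq:step1} gives $T_j\le pT_{j+1}$.

\medskip\noindent\emph{Step 3. Conclusion.}

Let $k=\lfloor\ell/2\rfloor$. Since $T_0\ge P_0=1$, Step 2 gives $T_k\ge p^{-k}$.

If $\ell=2k$, then \eqref{eq:Aj} and \eqref{eq:Pj} yield
\[
p^{-k}\le T_k\le P_k+p^{-3k}A_{k+1}=p^3P_{k+1}\le p^{3k}/|E| .
\]
Hence $|E|\le p^{4k}=p^{2\ell}$.

If $\ell=2k+1$, we bound $N_k$ differently. Fourier inversion in \eqref{eq:cone} gives
\[
\one[\,p \text{ divides } \|u\|\,]=\frac1p-\frac1{p^2}\sum_{\xi\in\Z_p^3\setminus\{0\}}\Bigl(\frac{\|\xi\|}p\Bigr)e_p(\xi\cdot u).
\]
Using \eqref{eq:lift} and \eqref{eq:Aj}, we get
\[
P_{k+1}+N_k\le\frac{P_k}p+p^{-2-3k}A_{k+1}=pP_{k+1}+\frac{p-1}{p^2}P_k .
\]
As $P_k\le T_k$, this implies $N_k\le(p-1)(P_{k+1}+p^{-2}T_k)$. Inserting this into \eqref{eq:step1} and rearranging, we find that $(p^2+1)T_k\le2p^3P_{k+1}$. By \eqref{eq:Pj},
\[
p^{-k}\le T_k\le\frac{2p^3}{p^2+1}\cdot\frac{p^{3k}}{|E|}.
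\]
Since $4k+1=2\ell-1$, this is the required bound. \qed

\subsection{Larger examples (Proof of Theorem \ref{Thm:examples})}

Let $p\equiv1\pmod4$, and choose $i\in\Z_p$ with $i^2=-1$. Pick one representative $(s,t)$ for each of the $p+1$ points of the projective line over $\Z_p$, and put
\[
v(s,t)=\bigl(s^2-t^2,\ i(s^2+t^2),\ 2st\bigr).
\]
Then $v(s,t)\cdot v(s',t')=-2(st'-s't)^2$. In particular $\|v(s,t)\|=0$, and
\[
\|v(s,t)-v(s',t')\|=4(st'-s't)^2 .
\]
This is a nonzero square for distinct projective points, so $J(p,3)\ge p+1$. Applying Lemma \ref{Lem:basic}(iv) a total of $\ell/2$ times gives $I(p^\ell,3)\ge\bigl(p^3(p+1)\bigr)^{\ell/2}$. \qed

\section{Proofs of Preliminary Results}\label{Sec:prelim}

\subsection{Gauss sums}

For $s\in\Z_q^\times$ and $m\in\Z_q$, let $G(s,m)=\sum_{x\in\Z_q}e_q(sx^2+mx)$. Expanding the square, we have
\begin{equation}\label{eq:gaussbound}
|G(s,m)|^2=\sum_{h\in\Z_q}e_q(sh^2+mh)\sum_{x\in\Z_q}e_q(2shx)\le q\,\bigl|\{h:2h=0\}\bigr|=\gamma(q)^2 .
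\end{equation}
We also need the following classical evaluations for odd $p$ (see \cite{IK04}):
\begin{equation}\label{eq:gausseval}
G(s,m)=\begin{cases}
g\,\bigl(\frac sp\bigr)\,e_p\bigl(-m^2/4s\bigr) & \text{if } q=p,\\[2pt]
p\;e_{p^2}\bigl(-m^2/4s\bigr) & \text{if } q=p^2.
\end{cases}
\end{equation}
Here $g=\sum_{s\in\Z_p}\bigl(\frac sp\bigr)e_p(s)$, which satisfies $g^4=p^2$.

\subsection{Proof of Lemma \ref{Lem:gauss}}

Let $f(x)=e_q(s\|x\|)$. Then $\widehat f(\xi)=\prod_{j=1}^dG(s,-\xi_j)$, so $|\widehat f(\xi)|\le\gamma(q)^d$ by \eqref{eq:gaussbound}. By inversion and Plancherel's identity,
\[
\Bigl|\sum_{x,y\in E}f(x-y)\Bigr|=q^{-d}\Bigl|\sum_\xi\widehat f(\xi)\,|\widehat E(\xi)|^2\Bigr|\le\gamma(q)^d|E| .
\]

\subsection{Proof of Lemma \ref{Lem:strict}}

The upper bounds use the polynomial method of Frankl and Wilson (\cite{FW81}), in the form applied to distances by Blokhuis (\cite{Blok84}). Note that for fixed $x$, the quantity
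\[
\|x-y\|=\|x\|-2x\cdot y+\|y\|
\]
is an affine function of the $d+1$ variables $y_1,\dots,y_d,\|y\|$.

Let $q=p^\ell$, let $F\subset\Z_q^d$ be strict, and lift its points to $\Z^d$. For $x\in F$, put
\[
f_x(y)=\binom{\|x-y\|-1}{q-1}.
\]
Then $f_x(x)=\pm1$. If $y\in F$ and $y\ne x$, then $\|x-y\|-1$ is a nonnegative integer that is not congruent to $q-1$ modulo $q$. One of its last $\ell$ digits in base $p$ is thus less than $p-1$, and Lucas' theorem shows that $p$ divides $f_x(y)$. So the integer matrix $(f_x(y))_{x,y\in F}$ is nonsingular modulo $p$, and the functions $f_x$ are linearly independent over $\mathbb Q$. They are polynomials of degree at most $q-1$ in the $d+1$ variables above. Hence $|F|\le\binom{d+q}{q-1}$.

Now let $q=p$ be odd, and put $r=(p-1)/2$. By Euler's criterion, the function $y\mapsto\|x-y\|^r-1$ vanishes on $F\setminus\{x\}$, and it equals $-1$ at $x$. The same argument over $\F_p$ gives $|F|\le\binom{d+1+r}{r}\lesssim_p d^{\,r}$.

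For the lower bound we may assume that $d$ is large in terms of $p$. Let $m$ be the largest integer with $2(m+1)^2\le d$. Choose $w\in\F_p^2$ with $\|w\|=-1/2$. For each subset $A\subset\{1,\dots,m\}$ of size $p-1$, let $u_A\in\F_p^{m+1}$ be the indicator vector of $A\cup\{m+1\}$, and put
\[
v_A=w\otimes u_A\otimes u_A\in\F_p^{2(m+1)^2}\subset\F_p^d .
\]
Then $v_A\cdot v_B=-\frac12(1+|A\cap B|)^2$. In particular $\|v_A\|=0$, and
\[
\|v_A-v_B\|=(1+|A\cap B|)^2 .
\]
For $A\ne B$ we have $1\le1+|A\cap B|\le p-1$, so this is a nonzero square. Therefore $J(p,d)\ge\binom m{p-1}\gtrsim_p d^{(p-1)/2}$.

\subsection{Proof of Lemma \ref{Lem:cone}}

We detect the condition $\|\xi\|=0$ with additive characters and use \eqref{eq:gausseval}. The left side of \eqref{eq:cone} becomes
\[
p^{-1}\sum_{s\in\Z_p}\prod_{j=1}^3\sum_{\xi_j\in\Z_p}e_p(s\xi_j^2+u_j\xi_j)
=p^2\,\one[u=0]+\frac{g^3}{p}\sum_{s\ne0}\Bigl(\frac sp\Bigr)e_p\Bigl(-\frac{\|u\|}{4s}\Bigr).
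\]
After the substitution $s\mapsto1/4s$, the last sum is seen to equal $g\bigl(\frac{-\|u\|}p\bigr)$. Since $g^4=p^2$ and $\bigl(\frac{-1}p\bigr)=-1$, this proves \eqref{eq:cone}.

By \eqref{eq:ramanujan}, $R(u)$ is the average of $e_{p^2}(s\|u\|)$ over $s\in\Z_{p^2}^\times$. By \eqref{eq:gausseval}, the Fourier transform of $u\mapsto e_{p^2}(s\|u\|)$ is $p^3e_{p^2}(-\|\xi\|/4s)$. The map $s\mapsto-1/4s$ permutes the units, so $\widehat R=p^3R$. Inversion now gives
\[
R(u)=p^{-3}\sum_{\xi\in\Z_{p^2}^3}R(\xi)\,e_{p^2}(\xi\cdot u).
\]
The vectors $\xi$ divisible by $p$ have $R(\xi)=1$, and together they contribute $\one[p\mid u]$. This proves \eqref{eq:selfdual}.

\begin{thebibliography}{99}

\bibitem{AE45} N. H. Anning and P. Erd\H os, {\it Integral distances}, Bull. Amer. Math. Soc. \textbf{51} (1945), 598--600.

\bibitem{Blok84} A. Blokhuis, {\it Few-distance sets}, CWI Tract \textbf{7}, Amsterdam, 1984.

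\bibitem{CIP12} D. Covert, A. Iosevich and J. Pakianathan, {\it Geometric configurations in the ring of integers modulo $p^\ell$}, Indiana Univ. Math. J. \textbf{61} (2012), 1949--1969.

\bibitem{Del73} P. Delsarte, {\it An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{FW81} P. Frankl and R. M. Wilson, {\it Intersection theorems with geometric consequences}, Combinatorica \textbf{1} (1981), 357--368.

\bibitem{GIP24} R. Greenfeld, M. Iliopoulou and S. Peluse, {\it On integer distance sets}, arXiv:2401.10821 (2024).

\bibitem{ISX10} A. Iosevich, I. E. Shparlinski and M. Xiong, {\it Sets with integral distances in finite fields}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2189--2204.

\bibitem{IK04} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc. Colloquium Publications \textbf{53} (2004).

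\bibitem{KK09} A. Kohnert and S. Kurz, {\it Integral point sets over $\Z_n^m$}, Discrete Appl. Math. \textbf{157} (2009), 2105--2117.

\bibitem{Kurz09} S. Kurz, {\it Integral point sets over finite fields}, Australas. J. Combin. \textbf{43} (2009), 3--29.

\bibitem{KM09} S. Kurz and H. Meyer, {\it Integral point sets in higher dimensional affine spaces over finite fields}, J. Combin. Theory Ser. A \textbf{116} (2009), 1120--1139.

\end{thebibliography}
\end{document}
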